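# On the Popov–Pommerening conjecture for classical groups and for $\mathrm{SL}_n$ with $n\le 7$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Popov–Pommerening conjecture asks whether $k[X]^H$ is finitely generated when a reductive group $G$ acts on an affine variety $X$ and $H\subset G$ is normalized by a maximal torus. Bérczi proved this for left Borel-regular subgroups of $\mathrm{SL}_n$ and for fat Borel-regular subgroups of $\mathrm{Sp}_n$ and $\mathrm{SO}_n$. In characteristic zero we prove 1) a common generalization of these two theorems, in which $H$ need not be fat or normalized by a Borel subgroup, and 2) the whole conjecture for $\mathrm{SL}_n$ with $n\le 7$, previously known for $n\le5$. In all these cases $k[G]^H$ is Gorenstein with rational singularities.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic zero, and let a linear algebraic group $H$ act on an affine $k$-variety $X$. The algebra $k[X]^H$ is finitely generated if $H$ is reductive, but Nagata showed that it need not be in general. Most positive results for non-reductive $H$ concern actions which extend to a reductive group $G\supset H$. The classical examples are Weitzenböck's theorem and the theorem of Hochschild, Mostow and Grosshans on unipotent radicals of parabolic subgroups; see [Gr]. A subgroup of $G$ is called *regular* if a maximal torus normalizes it.

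**Conjecture 1.1** (Popov, Pommerening). If $H$ is an observable regular subgroup of a reductive group $G$, then $k[X]^H$ is finitely generated for every affine $G$-variety $X$.

One may replace $H$ by its unipotent radical. The transfer principle $k[X]^H=(k[G]^H\otimes k[X])^G$ then reduces the question to the single algebra $k[G]^H$. When this algebra is finitely generated, $H$ is called a *Grosshans subgroup*.

The unipotent subgroups of $\mathrm{SL}_n$ normalized by the diagonal torus are the groups
$$U_\prec=1+\mathrm{Span}(E_{ij}: i\prec j),$$
where $\prec$ is a strict partial order on $[n]=\{1,\dots,n\}$. Put $\mathrm{Up}(i)=\{j:i\prec j\}$ and $\mathrm{Down}(j)=\{i:i\prec j\}$. We consider the following classes of subgroups.

1. $U_\prec$ is **left Borel-regular** if $\mathrm{Up}(1)\supseteq\dots\supseteq\mathrm{Up}(n)$. Equivalently, its Lie algebra is stable under left multiplication by upper triangular matrices. Up to relabelling, the orders which occur are the interval orders.

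2. A unipotent subgroup of $G$ is **Borel-regular** if a Borel subgroup normalizes it. In $\mathrm{Sp}_n$ and $\mathrm{SO}_n$ such a subgroup is **fat** if it contains the unipotent radical of the stabilizer of a maximal isotropic subspace.

3. Let $G$ be $\mathrm{SL}(V)$, $\mathrm{Sp}(V)$ or $\mathrm{SO}(V)$. We say that $H\subset G$ is of **interval type** if $H=G\cap\tilde H$, where $\tilde H$ is any conjugate of a left Borel-regular subgroup of $\mathrm{SL}(V)$. In the last two cases we require $\tilde H$ to be stable under taking adjoints for the bilinear form.

In these three groups every Borel-regular subgroup is of interval type (Remark 5.2), but the converse fails. For example, take the antidiagonal symplectic form on $k^6$ and
$$\tilde H=\begin{array}{|cccccc|}\hline
1&\bullet&0&\bullet&\bullet&\bullet\\
&1&0&0&\bullet&\bullet\\
&&1&0&0&\bullet\\
&&&1&0&0\\
&&&&1&\bullet\\
&&&&&1\\ \hline\end{array}$$
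Then $H$ is regular, but neither of the opposite root subgroups with entries at $(2,3)$ and $(3,2)$ normalizes it. In orthogonal groups a subgroup of interval type need not even be regular.

Our main results are the following three theorems.

**Theorem 1.2.** *Let $G$ be $\mathrm{SL}_n$, $\mathrm{Sp}_n$ or $\mathrm{SO}_n$, and let $H\subset G$ be of interval type. Then $H$ is a Grosshans subgroup, and $k[G]^H$ is Gorenstein with rational singularities.*

**Theorem 1.3.** *Let $U$ and $U'$ be maximal unipotent subgroups of $\mathrm{SL}_n$ normalized by the diagonal torus. If $H=U_\prec$ has codimension at most one in $U\cap U'$, then the conclusions of Theorem 1.2 hold for $H$.*

**Theorem 1.4.** *For $n\le7$ the conclusions of Theorem 1.2 hold for every regular unipotent subgroup of $\mathrm{SL}_n$. In particular, Conjecture 1.1 is true for $\mathrm{SL}_6$ and $\mathrm{SL}_7$.*

By the transfer principle and Boutot's theorem on reductive quotients [Bo], in all these cases $k[X]^H$ has rational singularities whenever $X$ does.

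The closest earlier work is that of Bérczi [Bé, Theorems 1.2 and 1.3]. He proved finite generation for left Borel-regular subgroups of $\mathrm{SL}_n$ and for fat Borel-regular subgroups of $\mathrm{Sp}_n$ and $\mathrm{SO}_n$. Theorem 1.2 contains both statements, and its proof does not use them. As reported in [Bé], A'Campo-Neuen had treated Borel-regular subgroups of $\mathrm{SL}_n$ in her thesis. Tan [Ta] proved the conjecture for $\mathrm{SL}_n$ with $n\le5$. The use of ordered sets and invariant minors goes back to Pommerening [Po].

The method of [Bé] is to exhibit an affine embedding of $G/H$ whose boundary has codimension at least two. We allow boundary divisors, and show only that the invariant volume form has no pole along them. Finite generation then follows from [BCHM]. This is modelled on the proof in [BCHM] that log Fano varieties have finitely generated Cox rings, which is applied to Bott–Samelson varieties in [An].

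The paper is organized as follows. In §2 we prove the criterion just described. In §3 we bound the order of the volume form by means of logarithmic forms. We construct such forms from products of minors in §4 and §5, which proves Theorem 1.2. Theorems 1.3 and 1.4 are proved in §6, and §7 records the limits of the results.

We work over $k=\mathbb C$. In a suitable basis all the groups in our theorems are defined over $\mathbb Q$, so the conclusions hold for every $k$ as above.

## 2. Grosshans subgroups

Let $G$ be connected reductive, let $H\subset G$ be unipotent, and put $Y=G/H$. The variety $Y$ is quasi-affine and carries a nowhere vanishing $G$-invariant top form $\omega$.

**Definition 2.1.** Let $X$ be a smooth $G$-variety with dense open orbit $Y$, and let $D\subset X\setminus Y$ be a prime divisor. We call the $G$-invariant valuation $v=\mathrm{ord}_D$ a *boundary valuation*, and put
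$$a(v)=1+\mathrm{ord}_D\,\omega .$$

Besides equivariant resolution of singularities, we use three known results.

* If $X$ is smooth and projective, and $\Gamma$ is a $\mathbb Q$-divisor with simple normal crossing support and coefficients in $[0,1)$, then $\bigoplus_{l\ge0}H^0(X,\lfloor l(K_X+\Gamma)\rfloor)$ is finitely generated [BCHM, Corollary 1.1.2].
* A normal variety with Cartier canonical divisor has rational singularities if and only if it has canonical singularities [KM, Corollary 5.24]. It is then Gorenstein.
* If $k[Y]$ is finitely generated, then $Y$ is open in $\operatorname{Spec}k[Y]$, with complement of codimension at least two [Gr, §4].

**Theorem 2.2.** *The following conditions are equivalent.*

1. *$k[Y]$ is finitely generated and Gorenstein with rational singularities.*
2. *There is a finite-dimensional $G$-submodule $W\subset k[Y]$ such that $a(v)>0$ for every boundary valuation $v$ which is non-negative on $W$.*

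*Proof.* Assume (2). We may suppose that $1\in W$. Choose a smooth projective equivariant compactification $X$ of $Y$ such that $Y\to\mathbb P(W^*)$ extends to $X$, and $X\setminus Y$ is a simple normal crossing divisor $D=\sum D_i$. Put
$$v_i=\mathrm{ord}_{D_i},\qquad m_i=-\min_{\phi\in W}v_i(\phi)\ge0 .$$
Then $M=\sum m_iD_i$ is base point free, and $a(v_i)\geq1$ whenever $m_i=0$. Hence, for a large integer $c$, all coefficients of
$$E=\operatorname{div}\omega+\tfrac12D+cM=\sum_i\bigl(a(v_i)-\tfrac12+cm_i\bigr)D_i$$
are positive.

For general $M'\in|2cM|$, the divisor $D+M'$ is reduced with simple normal crossings, and $2E\sim2K_X+D+M'$. Applying [BCHM] with $\Gamma=\frac12(D+M')$, we find that $\bigoplus_l H^0(X,2lE)$ is finitely generated. Since $E$ is effective with support $X\setminus Y$, this algebra maps onto $\bigcup_lH^0(X,2lE)=k[Y]$. So $k[Y]$ is finitely generated.

Under either condition, $Z=\operatorname{Spec}k[Y]$ is therefore a normal variety whose canonical divisor is trivialized by $\omega$. If (2) holds, then $\omega$ has no pole along the exceptional divisors of an equivariant resolution of $Z$. Thus $Z$ has canonical singularities, and (1) follows. If (1) holds, let $W$ generate $k[Y]$. A boundary valuation $v$ which is non-negative on $W$ has a centre on $Z$, so its discrepancy $a(v)-1$ is non-negative. ∎

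## 3. Construction of lower bounds for $a(v)$

A rational differential form is *logarithmic* if it is a section of $\Omega^p(\log D)$ for some simple normal crossing divisor $D$ on a smooth projective model. The forms $d\log\phi$ are logarithmic. So are wedge products of logarithmic forms, and their pull-backs by dominant rational maps. A top form is logarithmic exactly when it has at most simple poles on every smooth model [Ii, Chapter 11].

The next lemma is a characteristic zero version of the residual normal crossing criterion for Frobenius splittings [LMP].

**Lemma 3.1.** *Let $\zeta$ be a rational top form on a variety $Z$. Suppose that $F\in k(Z)[x_1,\dots,x_d]$ has lexicographic leading term $F_0x_1\cdots x_d$, where $F_0\in k(Z)$. If $\zeta/F_0$ is logarithmic, then so is $\zeta\wedge dx_1\wedge\dots\wedge dx_d/F$.*

*Proof.* Let $x_1$ be the largest variable, and write $F=x_1F'+F''$ with $F'$ and $F''$ free of $x_1$. The form equals
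$$\pm\, d\log F\wedge\frac{\zeta\wedge dx_2\wedge\dots\wedge dx_d}{F'},$$
so the lemma follows by induction on $d$. ∎

Fix a Borel subgroup $B=TU$ with $H\subset U$. Let $U^-$ be the opposite unipotent group, and let $2\rho$ be the sum of the positive roots. A rational function $F$ on $Y$ has *weight $2\rho$* if $F(u^-ty)=(2\rho)(t)F(y)$ for $u^-\in U^-$ and $t\in T$. Let $\delta\in k[Y]$ be the function of weight $2\rho$ which equals $1$ on $U/H$. Its non-vanishing locus is the affine open set
$$Y_0=U^-\times T\times U/H.$$
Let $\eta$ be a $U$-invariant volume form on the affine space $U/H$. Up to a constant, it is the only nowhere vanishing regular top form there.

From now on $G\subset\mathrm{SL}(V)$. Choose a finite-dimensional $G$-submodule $W\subset k[Y]$ with the following properties:

* $\delta\in W$, and $W$ together with $\delta^{-1}$ generates $k[Y_0]$;
* $W$ contains the coordinates of the map $gH\mapsto gp$ for every $H$-fixed vector $p\in\bigwedge V$.

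A boundary valuation is *admissible* if it is non-negative on $W$. By Theorem 2.2, our task is always to prove $a(v)>0$ for admissible $v$.

**Lemma 3.2.** *Let $v$ be admissible.*

1. *We have $v(\delta)>0$.*
2. *If $F\ne0$ has weight $2\rho$ and $\eta/F$ is logarithmic on $U/H$, then $a(v)\ge v(F)$.*

*Proof.* If $v(\delta)=0$, then $v$ is non-negative on $k[Y_0]$. Its centre then lies in $Y$, which is impossible. This proves (1).

Let $y_1,\dots,y_p$ be coordinates on $U^-$, and let $t_1,\dots,t_l$ be a basis of the characters of $T$. Up to a constant, the invariant form on $Y_0$ is
$$\omega=\delta\;dy_1\wedge\dots\wedge dy_p\wedge d\log t_1\wedge\dots\wedge d\log t_l\wedge\eta .$$
Thus $\omega/(y_1\cdots y_pF)$ is logarithmic, and $a(v)\ge v(F)+\sum v(y_i)$. The $y_i$ belong to $k(G/B)$. The restriction of $v$ to this field is trivial, because its centre on the complete variety $G/B$ is $G$-stable. Hence $v(y_i)=0$. ∎

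Fix an admissible $v$ and a basis $e_1,\dots,e_n$ of $V$. Call $I\subset[n]$ *stable* if $H$ preserves the span of the $e_i$ with $i\in I$. Then $H$ fixes $e_I=\bigwedge_{i\in I}e_i$. Let $f(I)$ be the minimum of $v$ on the coordinates of $gH\mapsto ge_I$. Thus $f\ge0$ and $f(\emptyset)=f([n])=0$.

The following inequality replaces the identity for unions and intersections which is used for torus limits in [Bé, §6].

**Lemma 3.3.** *For stable sets $I$ and $J$ we have*
$$f(I)+f(J)\le f(I\cap J)+f(I\cup J).\tag{3.1}$$
*If $e_I$ generates a simple $G$-module, then $v$ takes the value $f(I)$ on every nonzero coordinate of $ge_I$.*

*Proof.* Let $K=k(Y)$, and let $\mathcal O$ be the valuation ring of $v$, with uniformizer $z$. As $H$ is unipotent, the generic point of $Y$ lifts to some $g\in G(K)$. Let $\mathcal L_I$ be the intersection of the lattice $g^{-1}(V\otimes\mathcal O)$ with the $K$-span of the $e_i$, $i\in I$. Then $\det\mathcal L_I=\mathcal O z^{-f(I)}e_I$. Since $\mathcal L_I\cap\mathcal L_J=\mathcal L_{I\cap J}$, we get
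$$\det(\mathcal L_I+\mathcal L_J)=\mathcal O z^{f(I\cap J)-f(I)-f(J)}e_{I\cup J}.$$
Now (3.1) follows from $\mathcal L_I+\mathcal L_J\subset\mathcal L_{I\cup J}$.

The conditions $v\ge c$ define $G$-submodules of $k[Y]$. So $v$ is constant on the nonzero elements of a simple submodule, which gives the last assertion. ∎

## 4. Left Borel-regular subgroups of $\mathrm{SL}_n$

We construct a product of minors to which Lemma 3.1 applies. The construction allows an extra block of size $m$, which will be needed in §5.

Let $\prec$ be an order on $[b+m]$ such that $\mathrm{Up}(1)\supseteq\dots\supseteq\mathrm{Up}(b)$ and the last $m$ elements are maximal. Then $i\prec j$ implies $i<j$, and every set $\mathrm{Down}(j)$ is an initial segment of $[b]$. Fix a total order $\lhd$ on $[b+m]$ along which $\mathrm{Down}(j)$ weakly increases. An *ideal* is a subset closed downwards under $\prec$.

Put $A_0=\emptyset$, and let $A_i=\{j>i: i\not\prec j\}$ for $1\le i\le b$. Write $d_i=|A_i|$. For $1\le i\le b$ these sets have three properties.

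* **(A1)** $A_{i-1}\subset A_i\cup\{i\}$.
* **(A2)** Every set between $[i-1]$ and $[i]\cup A_i$ is an ideal.
* **(A3)** $A_i$ consists of the first $d_i$ elements of $\{i+1,\dots,b+m\}$ for $\lhd$.

All three hold because, for $j\ge i$, the condition $i\not\prec j$ means that $\mathrm{Down}(j)\subset[i-1]$. We list $A_i$ as $j_i(1)\lhd\dots\lhd j_i(d_i)$.

We now define sets $I_i(r)$, for $0\le i\le b$ and $1\le r\le t_i$, with the following property:

$(*)$ $I_i(r)$ is the union of $[i]$ and a subset of the first $r-1$ elements of $\{i+1,\dots,b+m\}$ for $\lhd$.

Suppose that we are given an integer $t_b>d_b$ and sets $I_b(r)$ satisfying $(*)$. For $i=b,\dots,1$, put $t_{i-1}=d_i+2$ and
$$I_{i-1}(1)=I_{i-1}(2)=[i-1],$$
$$I_{i-1}(r+2)=\bigl(I_i(r)\setminus\{i\}\bigr)\cup\{j_i(r)\}\qquad(1\le r\le d_i).$$
By (A1) we have $t_{i-1}>d_{i-1}$, so the recursion can continue. The set $I_{i-1}(r+2)\setminus[i-1]$ lies among the first $r$ elements of $\{i+1,\dots,b+m\}$. It therefore lies among the first $r+1$ elements of $\{i,\dots,b+m\}$, so $(*)$ is preserved. The sets $I_b(r)$ are ideals because the last $m$ elements are maximal. The others are ideals by (A2).

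Let $\Delta_I$ denote the minor of a matrix with rows $1,\dots,|I|$ and columns $I$. We multiply the minors at which the recursion stops:
$$F=\prod_{i=0}^b\ \prod_{d_i<r\le t_i}\Delta_{I_i(r)}.\tag{4.1}$$
The recursion preserves cardinalities, so the sizes of these minors are
$$0,0,1,1,\dots,b-1,b-1\quad\text{and}\quad|I_b(1)|,\dots,|I_b(t_b)|.\tag{4.2}$$

Consider a block upper triangular matrix $(x_{ij})$ with blocks of sizes $b$ and $m$. Let the first diagonal block be upper unitriangular, let the second have entries in some field, and regard the remaining $x_{ij}$ with $i<j$ as variables. Order these variables lexicographically, with $x_{ij}>x_{i'j'}$ if $i<i'$, or if $i=i'$ and $j'\lhd j$.

**Lemma 4.1.** *Suppose that $F_0=\prod_{r\le t_b}\Delta_{I_b(r)}$, which depends only on the second block, is nonzero. Then $F$ involves only the variables $x_{ij}$ with $j\in A_i$, and its leading term is*
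$$\pm F_0\prod_{i=1}^b\prod_{j\in A_i}x_{ij}.$$

*Proof.* The minor $\Delta_{I_{i-1}(r+2)}$ equals a determinant with consecutive rows $i,i+1,\dots$. Its columns are $j_i(r)$ and some of $j_i(1),\dots,j_i(r-1)$. By (A1), each of its entries in a row $l\le b$ is $0$, $1$, or a variable $x_{lj}$ with $j\in A_l$. Expanding along row $i$ and writing $\operatorname{in}$ for the leading term, we get
$$\operatorname{in}\Delta_{I_{i-1}(r+2)}=\pm\,x_{i,j_i(r)}\operatorname{in}\Delta_{I_i(r)}.$$
Apply this repeatedly to the factors of $F$. Each pair $(i,r)$ with $r\le d_i$ is used exactly once. What remains is $F_0$ times minors $\Delta_{[i]}=1$. ∎

**Lemma 4.2.** *Let $f\ge0$ be a function on ideals which satisfies (3.1) and $f(\emptyset)=0$. If $f$ vanishes on all the sets occurring in (4.1), then $f([i])=0$ for all $i\le b$.*

*Proof.* Let $i\ge1$. Since $t_i>d_i$, the set $I=I_i(d_i+1)$ occurs in (4.1). By $(*)$ and (A3) it lies between $[i]$ and $[i]\cup A_i$. Hence $I\setminus\{i\}$ is an ideal, and (3.1) gives
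$$f([i])+f(I\setminus\{i\})\le f([i-1])+f(I)=f([i-1]).$$
The lemma follows by induction on $i$. ∎

*Proof of Theorem 1.2 for $\mathrm{SL}_n$.* We may assume that $H=U_\prec$ is left Borel-regular. Take $b=n$, $m=0$, $t_b=1$ and $I_b(1)=[n]$. Ideals are stable, so $F\in k[Y]$. By (4.2), $F$ has weight $2\rho$.

For $u\in U$ we have $uH=u+\operatorname{Lie}H$. Thus the entries $x_{ij}$ with $j\in A_i$ are coordinates on $U/H$. Lemmas 4.1, 3.1 and 3.2 now give $a(v)\ge v(F)\ge0$ for every admissible $v$. If $v(F)=0$, then Lemmas 4.2 and 3.3 give $v(\delta)=2\sum_if([i])=0$, contrary to Lemma 3.2. So $a(v)>0$. ∎

## 5. Subgroups of interval type in symplectic and orthogonal groups

In this section $G$ is $\mathrm{Sp}(V)$ or $\mathrm{SO}(V)$, $\dim V=n$, and $H=G\cap\tilde H$ is of interval type. Write $\tilde H=1+\mathfrak a$. The bilinear form identifies $\operatorname{End}V$ with $V\otimes V$. Taking adjoints becomes the exchange of the two factors, up to sign, and $\operatorname{Lie}G$ becomes $S^2V$ or $\bigwedge^2V$.

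### 5.1. A normal form

**Lemma 5.1.** *There are a basis $e_1,\dots,e_n$, an involution $i\mapsto\bar i$ of $[n]$, and a symmetric Young diagram $\lambda\subset[n]^2$ such that:*

* *$(e_i,e_j)=\pm1$ if $j=\bar i$, and $(e_i,e_j)=0$ otherwise;*
* *$\mathfrak a=\mathrm{Span}(e_i\otimes e_j:(i,j)\in\lambda)$.*

*Proof.* The space $\mathfrak a$ is stable under a Borel subgroup of $\mathrm{GL}(V)$ acting on the first factor. By symmetry it is also stable under this group acting on the second factor. So the second assertion holds in any basis adapted to the corresponding flag $V_\bullet$.

Choose $e_1$ spanning $V_1$. If it is not isotropic, normalize it and pass to $e_1^\perp$. Otherwise let $V_j$ be the first member of the flag not orthogonal to $e_1$. Choose an isotropic $e_j\in V_j$ with $(e_1,e_j)=1$, and pass to $\langle e_1,e_j\rangle^\perp$. In both cases the flag is compatible with the orthogonal decomposition, and we conclude by induction. ∎

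**Remark 5.2.** Borel-regular subgroups are of interval type. For $\mathrm{SL}_n$ this is clear. For the other groups, take a basis with antidiagonal Gram matrix in which the Borel subgroup is upper triangular. Then $\operatorname{Lie}H$ is spanned by some of the root vectors $e_ie_j$ or $e_i\wedge e_j$ with $i+j\le n$.

The set of pairs $(i,j)$ which occur is closed under lowering an index, provided in the orthogonal case that the indices stay distinct. For $\mathrm{SO}_{2l}$ this may require exchanging $e_l$ and $e_{l+1}$ first, so that $e_l$ has at least as many partners as $e_{l+1}$. The Young diagram generated by these pairs defines the required $\mathfrak a$.

In the basis of Lemma 5.1 we have $\tilde H=U_\prec$, where $i\prec j$ means $(i,\bar j)\in\lambda$. Let $b$ be the number of diagonal boxes of $\lambda$. In the orthogonal case, deleting a diagonal corner box does not change $\operatorname{Lie}H=\mathfrak a\cap\bigwedge^2V$. We therefore assume in that case that $(b,b)$ is not a corner. We also assume $b\geq1$, since otherwise $H$ is trivial.

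As $\prec$ is irreflexive, $\bar i>b$ for $i\le b$. Renumber the indices greater than $b$ so that $\bar i=n+1-i$ for $i\le b$. Put
$$m=n-2b,\qquad C=\mathrm{Span}(e_{b+1},\dots,e_{b+m}).$$
Every relation $i\prec j$ has $i\le b$ or $j>b+m$, and all pairs with both properties are related. Hence $[b+m]$ is an ideal, and the induced order on it is of the kind considered in §4. We number $b+1,\dots,b+m$ in increasing order for $\lhd$. Put
$$t=\begin{cases}m+2&\text{if }G=\mathrm{Sp}(V),\\ m&\text{if }G=\mathrm{SO}(V).\end{cases}$$
Then $d_b<t$. In the orthogonal case this holds because $(b,b)$ is not a corner.

### 5.2. The central block

Let $G_C$ be $\mathrm{Sp}(C)$ or $\mathrm{SO}(C)$. In this subsection, bases of $C$ are indexed by $[m]$. For $r\le t$ define
$$L(r)=\{j: r/2<j<r\},$$
except that in the symplectic case we put $L(m+2)=[m/2]$. Then $L(r)\subset[r-1]\cap[m]$ and $|L(r)|=\lfloor(r-1)/2\rfloor$.

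Call a basis *hyperbolic* if its Gram matrix is antidiagonal. A hyperbolic basis $\epsilon$ determines the upper triangular Borel subgroup $B_C\subset G_C$ and its unipotent radical $U_C$. Let $\zeta$ be an invariant volume form on $U_C$. Given a second basis $e$, represent $g\in G_C$ by the matrix whose columns are the $\epsilon$-coordinates of the vectors $ge_j$. Put
$$F_C=\prod_{r\le t}\Delta_{L(r)}.$$
Related products of minors give the Frobenius splittings of [LMP, LT, Th].

**Proposition 5.3.** *For every complete flag in $C$ there are a hyperbolic basis $\epsilon$ and a basis $e$ adapted to the flag such that $F_C\neq0$ and $\zeta/F_C$ is logarithmic on $U_C$.*

*Proof.* First let $e=\epsilon$. Put $s=m+1$ in the symplectic case and $s=m$ in the orthogonal case. The entries $y_{ij}$ with $i<j$ and $i+j\le s$ are coordinates on $U_C$. Order them lexicographically, with earlier rows larger and, within a row, later columns larger.

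The square block with rows and columns $i,\dots,m+1-i$ belongs to the analogous smaller unipotent group. It therefore depends only on the coordinates in rows $\ge i$. In the symplectic case, $y_{i,m+1-i}$ occurs only in the corner entry of this block.

Let $r\le s$ and $i<r/2$. Consider the minor with rows $i,\dots,\lfloor(r-1)/2\rfloor$ and columns $r/2<j\le r-i$. By the preceding paragraph, its largest variable is $y_{i,r-i}$, and this variable occurs only in the top right entry. Expanding successively for $i=1,2,\dots$ gives
$$\operatorname{in}\Delta_{L(r)}=\pm\prod_{i<r/2}y_{i,r-i}.$$
In the symplectic case we also have $\Delta_{L(m+2)}=1$ on $U_C$. So the leading term of $F_C$ is, up to sign, the product of all the coordinates. By Lemma 3.1, $\zeta/F_C$ is logarithmic.

Now fix $\epsilon$ and let $e$ vary. For $i\le m/2$, exactly $t-2i$ factors of $F_C$ have size at least $i$. This is the $i$th coordinate of the sum of the positive roots of $G_C$. Hence $F_C$ is an anticanonical section on the flag variety $B_C^-\backslash G_C$, and $\zeta/F_C$ is its inverse. This form is logarithmic exactly when the divisor of $F_C$ is log canonical. In a family of divisors on a smooth projective variety, log canonicity is a Zariski open condition [DK]. So the conclusion is an open condition on $e$.

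It follows that the flags for which the proposition fails form a closed $G_C$-stable subset of the variety of all complete flags in $C$. If this subset were non-empty, it would contain a flag fixed by a Borel subgroup of $G_C$. Such a flag is the flag of a hyperbolic basis, and we have already treated that case. ∎

### 5.3. Proof of Theorem 1.2 for $\mathrm{Sp}_n$ and $\mathrm{SO}_n$

Let $N$ be the unipotent radical of the stabilizer of the isotropic flag
$$\langle e_1\rangle\subset\dots\subset\langle e_1,\dots,e_b\rangle.$$
Its Lie algebra has a basis consisting of the symmetrized or antisymmetrized tensors $e_i\otimes e_{\bar j}$ with $i\le b$ and $i<j\le\bar i$. Here $j=\bar i$ is omitted in the orthogonal case. The tensors with $i\prec j$ span $\operatorname{Lie}H$, and the others are those with $j\in A_i$.

The entries $x_{ij}$ with $j\in A_i$ are right $H$-invariant functions on $N$, because $\mathrm{Down}(j)\subset[i-1]$. Their differentials form a basis of the cotangent space of $N/H$ at the origin. They are homogeneous for the positive grading of $k[N/H]$ given by a suitable central cocharacter of the Levi subgroup. By the graded Nakayama lemma they are coordinates on $N/H$.

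Apply Proposition 5.3 to the flag of $e_{b+1},\dots,e_{b+m}$, and replace these vectors by the adapted basis which it provides. This change of basis is triangular for $\lhd$. Therefore the ideals of $[b+m]$ remain stable, and the $x_{ij}$ with $j\in A_i$ undergo an invertible linear substitution.

Complete the hyperbolic basis of $C$ to a hyperbolic basis $\epsilon$ of $V$ by adding the first $b$ and the last $b$ vectors $e_i$. Let $B=TU$ be the upper triangular Borel subgroup for $\epsilon$. Then $U=U_CN$. Left multiplication by $U_C$ does not change the first $b$ rows, so
$$U/H\cong U_C\times\operatorname{Spec}k[x_{ij}:i\le b,\ j\in A_i].$$

Represent $g\in G$ by the $\epsilon$-coordinates of the vectors $ge_j$. Define $F\in k[Y]$ by (4.1), starting from
$$t_b=t,\qquad I_b(r)=[b]\cup(b+L(r)).$$
By (4.2), for $i\le n/2$ exactly $t+2b-2i$ factors of $F$ have size at least $i$. Thus $F$ has weight $2\rho$. In Lemma 4.1 we have $F_0=F_C$, so $\eta/F$ is logarithmic by Proposition 5.3 and Lemma 3.1. Consequently $a(v)\ge v(F)\ge0$ for every admissible $v$.

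Suppose that $v(F)=0$. Since $v(\Delta_I)\ge f(I)\ge0$, Lemma 4.2 gives $f([i])=0$ for $i\le b$. Now define $f$ using the basis $\epsilon$ instead; these values do not change. The $G$-isomorphism $\bigwedge^{n-b}V\cong\bigwedge^bV$ takes $\epsilon_{[b+m]}$ to a multiple of $\epsilon_{[b]}$. Hence $f([b+m])=0$.

All sets between $[b]$ and $[b+m]$ are stable. For $b\le c\le b+m$, (3.1) therefore gives
$$f([c])+f\bigl([b]\cup\{c+1,\dots,b+m\}\bigr)\le f([b])+f([b+m])=0.$$
So $f([c])=0$ for all $c\le n/2$. The function $\delta$ is a product of leading principal minors of these sizes, and the $\epsilon_{[c]}$ are highest weight vectors. Lemma 3.3 gives $v(\delta)=0$, contrary to Lemma 3.2. Hence $a(v)>0$, and Theorem 1.2 is proved. ∎

## 6. General regular subgroups of $\mathrm{SL}_n$

Let $P=([n],\prec)$ be any ordered set, and let $H=U_\prec$. We write linear extensions of $P$ as words. Given two of them, call an incomparable pair *unreversed* if it appears in the same order in both. The *defect* of $P$ is the least possible number of unreversed pairs. Theorem 1.3 concerns exactly the orders of defect at most one.

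Call an element *removable* if it is maximal or minimal and is incomparable with at most one other element.

**Proposition 6.1.** *Suppose that $P$ has defect at most one, or that this becomes true after deleting a removable element. Then the conclusions of Theorem 1.2 hold for $H$.*

*Proof.* The automorphism $g\mapsto{}^tg^{-1}$ reverses the order, so we may assume that the deleted element, if there is one, is maximal. Choose linear extensions $\pi,\pi'$ as in the hypothesis, and append the deleted element to both. Label $P$ so that $\pi=12\cdots n$.

Take $W$ as in §3 for the Borel subgroups of both $\pi$ and $\pi'$, and let $v$ be admissible. By Lemma 3.3, $v(\Delta_I)=f(I)$ for every ideal $I$. For a linear extension $\sigma$, let $f(\sigma)$ be the sum of $f$ over its initial segments. Lemma 3.2(1) gives $f(\pi')>0$.

We list the incomparable pairs $i_s<j_s$ in three stages. To each pair we attach an ideal $I_s$ containing $j_s$ but not $i_s$, such that $I_s'=(I_s\setminus\{j_s\})\cup\{i_s\}$ is also an ideal.

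1. Pass from $\pi$ to $\pi'$ by a shortest sequence of adjacent transpositions. All intermediate words are linear extensions. Step $s$ exchanges a pair $i_s<j_s$ and replaces one initial segment $I_s'$ by a new one $I_s$. These are the chamber sets of [BFZ].
2. Next take the unreversed pair $i<j$ not involving the deleted element, if it exists. Attach to it the ideal $\mathrm{Down}(i)\cup\mathrm{Down}(j)\cup\{j\}$.
3. Finally, if $n$ was deleted and is incomparable with $y$, take the pair $y<n$. Then $y$ is maximal, and we attach the ideal $[n]\setminus\{y\}$.

The left-invariant vector field $E_{ij}$ sends $\Delta_I$ to $\pm\Delta_{(I\setminus\{j\})\cup\{i\}}$ if $j\in I$ and $i\notin I$, and to zero otherwise. By construction, $E_{i_rj_r}\Delta_{I_s}=0$ for $r>s$. The Jacobian is therefore triangular, and on $U/H$ we have, up to a nonzero constant,
$$\bigwedge_s d\log\Delta_{I_s}=\eta\prod_s\frac{\Delta_{I_s'}}{\Delta_{I_s}}.$$
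Lemma 3.2(2), applied to $F=\delta\prod_s\Delta_{I_s}/\Delta_{I_s'}$, gives
$$a(v)\ge2f(\pi)+\sum_s\bigl(f(I_s)-f(I_s')\bigr).\tag{6.1}$$
The terms from stage 1 add up to $f(\pi')-f(\pi)$.

For an ideal $I$ and $c\in I$, (3.1) gives $f(I\cap[c])-f(I\cap[c-1])\le f([c])$. Hence $f(I)\le\sum_{c\in I}f([c])$. In stage 2 we have $I_s'\subset[j-1]$, so
$$f(I_s')\le\sum_{c<j}f([c]).$$
If stage 3 occurs, then $j\le n-1$ here, and the set $I_s'$ of stage 3 is $[n-1]$. In every case the terms from stages 2 and 3 add up to at least $-f(\pi)$. Thus (6.1) gives $a(v)\ge f(\pi')>0$. ∎

This proves Theorem 1.3. Theorem 1.4 follows from Proposition 6.1 and the next statement.

**Proposition 6.2.** *An ordered set with at most six elements has defect at most one. An ordered set with seven elements has defect at most one or has a removable element.*

*Proof.* By Hiraguchi's theorem [Hi], an order on at most five elements is the intersection of two linear orders, so it has defect zero. The defect is unchanged by reversing the order and does not increase on passing to a subset. It is subadditive on disjoint unions, as one sees by concatenating the components in opposite orders.

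It suffices to prove that *a connected ordered set $P$ with seven elements and no removable element has defect at most one.* Indeed, a disconnected six-element set has defect zero. A six-element set with a removable element has defect at most one: put that element at the appropriate end of both words. Any other six-element set satisfies the italicized hypothesis after a maximal element is duplicated. The case of disconnected seven-element sets then follows by subadditivity.

Such a $P$ has at least two minimal and at least two maximal elements, and no element is both. After reversing the order if necessary, either there are exactly two minimal elements, or there are exactly three minimal and at least three maximal elements. The *type* of a non-minimal element is the set of minimal elements below it.

**Case 1: two minimal elements $p,q$.** Let $P_p$, $P_q$ and $P_{pq}$ be the sets of elements of the three types. The first two are non-empty because $p$ and $q$ are not removable. The third is non-empty because $P$ is connected. There are no relations between $P_p$ and $P_q$, and $P_{pq}$ is closed upwards.

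*(a) $P_{pq}=\{z\}$.* Choose linear extensions $\sigma'$ of $P_p$ and $\tau$ of $P_q$ which begin with the elements below $z$. Every linear extension of a set with at most two elements has a partner with no unreversed pair. For three elements there is a partner with at most one, since either the set is an antichain or it has at most two incomparable pairs. As $|P_p|+|P_q|=4$, we obtain partners $\sigma$ and $\tau'$ with at most one unreversed pair in total. Take
$$\pi=p\,\sigma\,q\,\tau,\qquad\pi'=q\,\tau'\,p\,\sigma',$$
and insert $z$ as early as possible in each word. No further pair is unreversed.

*(b) $P_{pq}=\{z_1,z_2\}$.* We may assume that $P_p=\{x_1,x_2\}$ and $P_q=\{y\}$. Number the $z_i$ so that $z_2\not\prec z_1$, and so that $y\prec z_1$ implies $y\prec z_2$. Let $\tau$ be the word $z_1z_2$ with $y$ inserted as late as possible. Consider
$$\pi=p\,x_1x_2\,q\,\tau,\qquad\pi'=q\,y\,p\,\sigma,$$
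where $\sigma$ is a linear extension of $P_p\cup P_{pq}$. All incomparable pairs involving $p$, $q$ or $y$ are reversed. It remains to choose $\sigma$ and the numbering of the $x_i$. Put $D_i=P_p\cap\mathrm{Down}(z_i)$.

If $D_1$ and $D_2$ are not nested, number the $x_i$ so that $D_i=\{x_i\}$, and take $\sigma=x_2z_2x_1z_1$. Only $(x_2,z_1)$ is unreversed.

If they are nested, take a linear extension of $P_p$ having both as initial segments. Obtain $\sigma$ by inserting each $z_i$ directly after $D_i$, with $z_1$ first if $D_1=D_2$. In $\pi$, list $P_p$ in the opposite order, unless it is a chain. Only $(z_1,z_2)$ can be unreversed.

*(c) $P_p=\{x\}$ and $P_q=\{y\}$.* The five-element set $R=P\setminus\{p,q\}$ has two linear extensions with no unreversed pair. Their first letters are distinct, since $x$ and $y$ are both minimal in $R$. If neither word starts with $x$ or $y$, then $R$ has at least four minimal elements. It then consists of isolated points and at most one star, and any minimal element can be put first by permuting the components and the leaves.

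By symmetry we may therefore take the two extensions to be $x\sigma$ and $\sigma'$. In
$$\pi=p\,x\,q\,\sigma,\qquad\pi'=q\,p\,\sigma'$$
only $(p,y)$ is unreversed.

**Case 2: three minimal elements $p,q,r$.** At most one element is neither minimal nor maximal; call it $h$ if it exists. Say that a non-minimal element *blocks* $q$ if its type is $\{q\}$ or $\{p,r\}$, and similarly for $p$ and $r$. Each element blocks at most one minimal element.

*Claim. If some minimal element is not blocked, then the defect is zero, except possibly when $h$ exists and there are maximal elements $w\not\succ h$ and $u\succ h$ with*
$$\operatorname{type}(h)\subsetneq\operatorname{type}(w)\subsetneq\operatorname{type}(u).\tag{6.2}$$

Suppose that $q$ is not blocked. Let $\langle p\rangle$, $\langle pq\rangle$ and so on denote the lists of maximal elements of each type. Put
$$\pi=p\,\langle p\rangle\,q\,\langle pq\rangle\,r\,\langle pqr\rangle\langle qr\rangle\langle r\rangle,$$
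$$\pi'=r\,\langle r\rangle\,q\,\langle qr\rangle\,p\,\langle pqr\rangle\langle pq\rangle\langle p\rangle,$$
with every list reversed in $\pi'$. These words have no unreversed pair.

If $h$ exists, we may assume by symmetry that $p\prec h$. In $\pi$, put the elements above $h$ last in the list of the same type as $h$, and first in the lists of larger type. If (6.2) does not occur, the elements above $h$ are consecutive in the sequence $\langle p\rangle\langle pq\rangle\langle pqr\rangle$. All elements preceding them in this sequence have type contained in that of $h$.

Insert $h$ into $\pi$ in the list of its own type, between the elements not above it and those above it. Insert it into $\pi'$ directly before the elements above it. Every incomparable pair involving $h$ is now reversed. This proves the claim.

To finish, we show that the claim gives defect zero after adding at most one relation. Note that a maximal element can be made to stop blocking a given minimal element by adding one element to its type.

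If $h$ does not exist, then some minimal element is blocked by at most one of the four maximal elements, and we unblock it. If $h$ has at least two elements below it, then (6.2) is impossible. At least two minimal elements are not blocked by $h$, so one of them is blocked by at most one of the three maximal elements. We unblock that one. Reversing the order disposes of the case where $h$ has at least two elements above it.

There remains the case $\mathrm{Down}(h)=\{p\}$ and $\mathrm{Up}(h)=\{u\}$. Let $w,w'$ be the other maximal elements.

* Suppose that $u$ has type $\{p,q,r\}$. Choose a minimal element $s$ blocked by neither $w$ nor $w'$. Enlarge the type of $h$ to a pair containing $s$. This adds one relation, leaves $s$ unblocked, and excludes (6.2).
* Suppose that $u$ has smaller type. Then (6.2) is impossible as long as we do not change that type. If some minimal element is blocked by neither $h$ nor $u$, and by at most one of $w,w'$, we unblock it. Otherwise, up to symmetry, $u$ has type $\{p,q\}$ and both $w$ and $w'$ block $q$. Adding the single relation $q\prec h$ then leaves $p$ unblocked. ∎

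## 7. A remark on the range of the results

The bound seven in Proposition 6.2 is sharp. Consider the eight-element order with relations $p_i\prec q_j$ for $i\ne j$, where $1\le i,j\le4$. It has no removable element. A linear extension can put $q_i$ before $p_i$ for at most one $i$, so the defect is at least two. We do not determine the largest $n$ for which Conjecture 1.1 holds in $\mathrm{SL}_n$.

The construction of §4 and §5 depends on the standard representation of a classical group, and we obtain no statement about Borel-regular subgroups of exceptional groups. Finally, Theorem 2.2 requires characteristic zero and does not supply explicit generators.
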